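\documentclass[3p,times]{elsarticle}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{{\rm d}}
\newcommand{\bk}{{\mathbf k}}
\newcommand{\bq}{{\mathbf q}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\bp}{{\mathbf p}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\bff}{{\mathbf f}}

\begin{document}
\begin{frontmatter}

\title{Relativistic heavy quarks in the quark-gluon plasma at next-to-leading order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The drag force on a heavy quark with Lorentz factor $\gamma\gg1$ in a weakly coupled quark-gluon plasma is calculated at next-to-leading order (NLO) in the coupling $g$. For heavy quarks this order has so far been available only at rest. Elastic scattering, gluon radiation and their overlap are combined without a free parameter. The Coulomb logarithm of the leading order drag is shifted by $a\,(2.966\,\gamma\,\Phi-4\ln\gamma+4-6\ln2)$, where $a=\alpha_sN_cT/m_D$ and the multiple scattering factor obeys $1-0.41\,(a\gamma)^2\le\Phi\le1$. This is the complete NLO correction for $a^{-1/2}\ll\gamma\ll a^{-1}$. The relative corrections to the drag and to transverse and longitudinal momentum diffusion scale with three different powers of $\gamma$. A constant $K$ factor on the elastic cross section therefore cannot represent them.
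\end{abstract}

\begin{keyword}
Quark-gluon plasma \sep heavy quarks \sep energy loss \sep hard thermal loops \sep $K$ factor
\end{keyword}

\end{frontmatter}

\section{Introduction}

Charm and bottom quarks lose a large part of their energy in the quark-gluon plasma (QGP) formed at RHIC and LHC. Within the transport model BAMPS, Uphoff, Fochler, Xu and Greiner \cite{Uphoff:2010} found that elastic scattering with a running coupling and a screening mass matched to hard thermal loops (HTL) describes the RHIC data only after multiplication by $K=4$. They attributed this factor to radiative corrections and asked whether higher orders really act like a constant. Radiation was later added to BAMPS with a model for screening and coherence \cite{Uphoff:2014}.

For a moving heavy quark the systematic weak coupling expansion is known at leading order (LO), $g^4$. This covers the energy loss \cite{Braaten:1991,Peigne:2008}, the diffusion coefficients \cite{Moore:2004} and, since recently, the full distribution of the momentum transfer \cite{DuPlessis:2026}. The next order is $g^5$. It was computed numerically for a quark at rest by Caron-Huot and Moore \cite{CaronHuot:2007}, and lattice calculations also refer to this limit \cite{Altenkort:2023}. For light-like partons it was obtained by Caron-Huot \cite{CaronHuot:2008} and by Ghiglieri, Moore and Teaney \cite{Ghiglieri:2015}, whose methods we use. Heavy quark radiation with its dead cone \cite{Dokshitzer:2001} has been studied as a separate process. The single scattering spectrum in an HTL plasma is due to Djordjevic and Heinz \cite{Djordjevic:2007}, and parametric estimates of the mass dependence are given in \cite{Peigne:2008b}. Adding this spectrum to the elastic loss does not give the NLO drag, since it misses other terms of order $g^5$.

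Here we obtain these terms for a relativistic heavy quark and integrate the radiative part in closed form. To our knowledge this is the first NLO result for the heavy quark drag beyond the non-relativistic limit.

Sec.~\ref{sec:htl} lists the known results that enter. Gluon emission is treated in Secs.~\ref{sec:emission} and \ref{sec:coll}. The drag, Eq.~\eqref{main}, is derived in Sec.~\ref{sec:drag} and compared to a constant $K$ factor in Sec.~\ref{sec:K}.

\section{Hard thermal loop framework}
\label{sec:htl}

We consider an infinite plasma with $N_c$ colors and $N_f$ massless flavors. The Debye mass is $m_D^2=g^2T^2(N_c/3+N_f/6)$ and the asymptotic gluon mass is $m_\infty^2=m_D^2/2$. The heavy quark moves along the $z$ axis with velocity $v$. As in \cite{CaronHuot:2007,DuPlessis:2026}, its mass $M$ is sent to infinity at fixed $\gamma=(1-v^2)^{-1/2}$, so corrections in $\gamma T/M$ are dropped. If $\dd\Gamma$ is the rate for losing the momentum ${\mathbf P}$, the drag and the diffusion coefficients are
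\begin{equation}
F=-\frac{\dd E}{\dd x}=\int\dd\Gamma\,P_z\ ,\qquad
\kappa_L=\int\dd\Gamma\,P_z^2\ ,\qquad
\kappa_T=\frac12\int\dd\Gamma\,P_\perp^2\ .
\end{equation}
Detailed balance reads $\dd\Gamma(-{\mathbf P})=e^{-vP_z/T}\dd\Gamma({\mathbf P})$ \cite{Rajagopal:2025}. The contributions of transfers with $|P_z|\ll T$ therefore obey $F=v\kappa_L/2T$. Our unit of force and our expansion parameter are
\begin{equation}
F_0=\frac{\alpha_sC_F\,m_D^2}{2}\ ,\qquad\qquad a=\frac{\alpha_sN_cT}{m_D}=O(g)\ .
\end{equation}
The calculation proceeds by the usual separation of momentum regions. Error estimates follow from power counting and hold up to logarithms.

We use the following published results, with $q^-=q^0-q^z$, $q^+=(q^0+q^z)/2$ and $A^-=A^0-A^z$. From here on bold symbols denote transverse vectors.

(i) The symmetrized HTL correlators, integrated over $\dd q^+/2\pi$ at fixed $q^-=\nu$, equal $T$ times the static propagators \cite{CaronHuot:2008,Aurenche:2002}. In Feynman gauge and with $Q^2=\bq^2+\nu^2$,
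\begin{equation}
\label{corr}
\langle A^-A^-\rangle=\frac{T\,m_D^2}{Q^2(Q^2+m_D^2)}\ ,\qquad
\langle A_iA_j\rangle=\frac{T\,\delta_{ij}}{Q^2}\ ,\qquad
\langle A^-A_i\rangle=0\ .
\end{equation}

(ii) The $O(g)$ shift of the asymptotic mass is \cite{CaronHuot:2008b}
\begin{equation}
\label{dm}
\delta m_\infty^2=-\frac{g^2N_cT\,m_D}{2\pi}=-2a\,m_D^2\ .
\end{equation}

(iii) For $v=1$ consider transfers with $P_\perp<\mu$, where $m_D\ll\mu\ll T$, and subtract the collinear emission induced by a single scattering. The rest gives $\kappa_L=\alpha_sC_FT\,m_\infty^2\ln(\mu^2/m_\infty^2)$, and its complete $O(g)$ correction follows from $m_\infty^2\to m_\infty^2+\delta m_\infty^2$ \cite{Ghiglieri:2015}. The corresponding drag is
\begin{equation}
\label{soft}
F_{\rm soft}=\frac{\alpha_sC_F}{2}\left[m_\infty^2\ln\frac{\mu^2}{m_\infty^2}
+\delta m_\infty^2\left(\ln\frac{\mu^2}{m_\infty^2}-1\right)\right] .
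\end{equation}

(iv) For $v=1$ the $O(g)$ correction to $\kappa_T=\hat q/2$ is \cite{CaronHuot:2008}
\begin{equation}
\label{dkT}
\delta\kappa_T=\tfrac12\,(3\pi^2+10-4\ln2)\;a\,TF_0\ .
\end{equation}

As in \cite{CaronHuot:2007,Ghiglieri:2015}, soft gluons that only rotate the colors in a hard collision cancel between real and virtual diagrams.

\section{Gluon emission off heavy quarks}
\label{sec:emission}

Consider a fast gluon with longitudinal momentum $k\gg m_D,|\bk|$. Its emission costs the energy
\begin{equation}
\label{nu}
\nu=\omega-vk=\frac{\bk^2+\Delta^2}{2k}\ ,\qquad\qquad \Delta^2=m_\infty^2+\frac{k^2}{\gamma^2}\ ,
\end{equation}
which the plasma has to supply as $q^-$. At transverse distance $\bb$ from the quark the gluon moves in the soft field with the light-front Hamiltonian
\begin{equation}
H=\frac{(\bp-g\bA)^2+\Delta^2}{2k}+gA^-(t,\bb)\ .
\end{equation}
The quark couples to $gA^-(t,{\mathbf 0})$, and the emission vertex is $-g\,t^c(\bp-g\bA)/k$. Without the soft field the gluon cloud of the quark has the amplitude $2g\,t^c\,\bff(\bk)$, with $\bff(\bk)=\bk/(\bk^2+\Delta^2)$.

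To first order the soft field can act on the gluon, on the quark before or after the emission, or in the vertex. The two quark terms combine to a commutator. All terms then have the common factor $2g^2\,if^{cde}t^e$, which multiplies
\begin{equation}
\label{amp}
{\mathbf M}=A^-\big[\bff(\bk-\bq)-\bff(\bk)\big]
+\frac{1}{2k}\Big[\bA-\big((2\bk-\bq)\cdot\bA\big)\,\bff(\bk-\bq)\Big] .
\end{equation}
By Eq.~\eqref{nu} this vanishes for a pure gauge, $A^-=\nu\lambda$ and $\bA=\bq\lambda$. Emission and absorption carry the factors $1+n_B(k)$ and $n_B(k)$, so the Bose function drops out of the net loss. With the phase space $\dd k\,\dd^2\bk/[2k(2\pi)^3]$ we find
\begin{equation}
\label{rate}
\frac{\dd F}{\dd k\,\dd^2\bk}=\frac{\alpha_sC_F}{\pi^2}\;g^2N_c\int\frac{\dd^2\bq}{(2\pi)^2}\,
\big\langle|{\mathbf M}|^2\big\rangle_{q^-=\nu}\ .
\end{equation}
The first term of Eq.~\eqref{amp} is the Gunion-Bertsch amplitude \cite{Gunion:1981}. For massless partons a similar rate with a $\nu$ dependent kernel was used in \cite{Ghiglieri:2018}.

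The quark mass matters in two regions that are sensitive to screening. Counting powers in Eq.~\eqref{rate} gives
\begin{equation}
\label{regions}
\begin{array}{lllll}
\text{collinear:} & k\sim\gamma\, m_D\,, & |\bk|\sim m_D\,, & \nu\sim m_D/\gamma\,, & F\sim a\gamma\,F_0\,,\\[3pt]
\text{semi-collinear:}\quad & k\sim\gamma^2m_D\,,\quad & |\bk|\sim\gamma\, m_D\,,\quad & \nu\sim m_D\,, & F\sim a\,F_0\,.
\end{array}
\end{equation}
A correction of relative order $m_D/k\sim1/\gamma$ to the first region would be as large as the second region. We now show that there is none.

The terms of first order in $1/k$ are the $\bA$ term of Eq.~\eqref{amp}, the couplings of the gluon to the soft fields $E_z\propto q^+A^--q^-A^+$ and $B_z$, and terms linear in $q^+$. The last arise because the quark loses $k-q^+$ and because the soft correlators for emission and absorption differ by $e^{q^0/T}$. At first order each of these terms must interfere with the leading $A^-$ term. Since $\nu$ is itself of order $m_D^2/k$, the correlators can be taken at $q^-=0$. A symmetrized correlator is even under reversal of its four-momentum. Combined with a rotation by $\pi$ about the $z$ axis, this makes $\langle A^-A^-\rangle$ even and $\langle A^-A_i\rangle$ odd in $q^+$. Moreover, $\langle A^-B_z\rangle=0$ by reflection symmetry. All interference terms thus vanish after the $q^+$ integration.

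The other corrections are of relative order $m_D^2/k^2$ or $1/\gamma^2$. This is evident for the small angle expansion in Eq.~\eqref{nu} and for the correlators \eqref{corr}, which depend on $\nu^2$. The Landau cut of the fast gluon is proportional to $1-\omega^2/(k^2+\bk^2)\sim m_D^2/k^2$, and its longitudinal propagator is of order $1/k^2$. The HTL three-gluon vertex with two fast transverse legs is of order $(m_D^2/k)\int\dd^2\theta\,\theta^2/\theta^4$, where $\theta$ is the angle of the hard particle, while the tree vertex is of order $k$. Finally, the Compton amplitude with two fast gluons carries a relative factor $\nu/m_D\sim m_D/k$ and enters squared.

In the collinear region we may therefore keep only the first term of Eq.~\eqref{amp} and set $\nu=0$ in Eq.~\eqref{corr}. The error is $O(aF_0/\gamma)$.

\section{Collinear energy loss of heavy quarks}
\label{sec:coll}

In this approximation Eq.~\eqref{rate} becomes the soft gluon limit of the spectrum of \cite{Djordjevic:2007}. Its integral over all $k$ and $\bk$ is
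\begin{equation}
\label{F1}
F_1=\frac{\alpha_sC_F}{\pi^2}\int_0^\infty\!\dd k\int\dd^2\bk\int\frac{\dd^2\bq}{(2\pi)^2}\,
{\cal C}(q)\,\big|\bff(\bk-\bq)-\bff(\bk)\big|^2 ,\qquad
{\cal C}(q)=\frac{g^2N_cT\,m_D^2}{q^2(q^2+m_D^2)}\ .
\end{equation}
With $k=\gamma y$ the denominators depend on the three-vector $(\bk,y)$ and on the mass $m=m_\infty$. We extend $y$ to the real line and introduce a Feynman parameter, with $m_x^2=m^2+x(1-x)q^2$. The integral converges, so its terms can be evaluated in dimensional regularization. In three dimensions $\int_l(l^2+m_x^2)^{-2}=1/(8\pi m_x)$ and $\int_l l_\perp^2(l^2+m_x^2)^{-2}=-m_x/(4\pi)$, which gives
\begin{align}
J(q)&\equiv\int\frac{\dd y\,\dd^2\bk}{(2\pi)^3}\,\big|\bff(\bk-\bq)-\bff(\bk)\big|^2
=\frac{1}{2\pi}\left[-m+\int_0^1\dd x\left(m_x+\frac{x(1-x)q^2}{2m_x}\right)\right]\nonumber\\
&=\frac{1}{16\pi}\left[\frac{3q^2+4m^2}{q}\arctan\frac{q}{2m}-2m\right] .
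\end{align}
Then $F_1=4\pi\alpha_sC_F\,\gamma\int\dd^2\bq\,{\cal C}J/(2\pi)^2$. With $q=m_D\,s$ and $m=m_D/\sqrt2$ this is $F_1=R\,a\gamma F_0$, where
\begin{equation}
R=\int_0^\infty\dd s\left[\frac{2\arctan(s/\sqrt2)}{s^2}-\frac{\sqrt2}{s(1+s^2)}\right]
+\int_0^\infty\dd s\,\frac{\arctan(s/\sqrt2)}{1+s^2}\ .
\end{equation}
The first integral is done by parts. For the second one we use $\partial_\beta\int_0^\infty\dd s\,\arctan(\beta s)/(1+s^2)=-\ln\beta/(1-\beta^2)$ and integrate from $\beta=0$ to $1/\sqrt2$. In terms of $\chi_2(x)=\sum_{n\ge0}x^{2n+1}/(2n+1)^2$,
\begin{equation}
\label{R}
R=\sqrt2\left(1+\frac{\ln2}{2}\right)+\frac{\ln2}{2}\,\ln\big(1+\sqrt2\,\big)+\chi_2\!\left(\frac{1}{\sqrt2}\right)\approx2.966\ .
\end{equation}

The formation time $\gamma/m_D$ reaches the time between soft scatterings at $a\gamma\sim1$. Multiple scattering is resummed by \cite{Zakharov:1996,Arnold:2002}
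\begin{equation}
\label{lpm}
F_{\rm coll}=8\alpha_sC_F\int_0^\infty\dd k\;{\rm Re}\,\Big\langle\nabla\delta\Big|\frac{1}{2ik\,(D-2ikC)}\Big|\nabla\delta\Big\rangle\ ,
\end{equation}
where $D=-\nabla_{\bb}^2+\Delta^2$, the state is the gradient of $\delta^2(\bb)$, and
\begin{equation}
C(b)=\int\frac{\dd^2\bq}{(2\pi)^2}\,{\cal C}(q)\big(1-e^{i\bq\cdot\bb}\big)
=2a\,m_D\left[K_0(m_Db)+\ln\frac{m_Db}{2}+\gamma_E\right]\ge0\ .
\end{equation}
Let $S=C^{1/2}D^{-1}C^{1/2}\ge0$ and $\psi=C^{1/2}\bff$, with $|\bff(\bb)|=\Delta K_1(\Delta b)/2\pi$. The vacuum term in Eq.~\eqref{lpm} is imaginary, and the resolvent identity gives
\begin{equation}
\label{Phi}
F_{\rm coll}=8\alpha_sC_F\int_0^\infty\dd k\,\Big\langle\psi\Big|\frac{1}{1+4k^2S^2}\Big|\psi\Big\rangle
\equiv R\,a\gamma\,F_0\;\Phi(a\gamma)\ .
\end{equation}
For $S=0$ this is $F_1$. At fixed $y$ the operator $kS$ is proportional to $a\gamma$, so $\Phi$ decreases monotonically from $\Phi(0)=1$. Moreover,
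\begin{equation}
\label{loss}
0\le F_1-F_{\rm coll}\le 8\alpha_sC_F\int_0^\infty\dd k\;4k^2\int\dd^2\bb\;C\,\big|D^{-1}C\,\bff\big|^2 .
\end{equation}

To bound the right-hand side, note that $1/x-K_1(x)$ has its maximum $0.399$ near $x=1.1$. Hence $C(b)\le\sigma b$ with $\sigma=0.8\,a\,m_D^2$. The function $C\bff$ has angular momentum one. In this channel $D=\Delta^2\hat D$, with $\hat D=-\partial_x^2-x^{-1}\partial_x+x^{-2}+1$ and $x=\Delta b$, and the Green function $I_1(x_<)K_1(x_>)$ is positive. The function $u=(x^2K_1+xK_0)/4$ satisfies
\begin{equation}
\hat Du=xK_0+\tfrac12K_1\ \ge\ xK_1\ ,
\end{equation}
because $x(K_1-K_0)=\frac12\int_0^\infty\dd\tau\,e^{-x\cosh\tau}/\cosh^2(\tau/2)\le K_1/2$. It follows that $|D^{-1}C\bff|\le\sigma u/(2\pi\Delta^2)$. The $\bb$ integral in Eq.~\eqref{loss} is then at most $\sigma^3(2\pi\Delta^7)^{-1}\int\dd x\,x^2u^2$. With
\begin{equation}
\int_0^\infty\dd x\,x^2u^2=\frac{1}{16}\int_0^\infty\dd x\,\big(x^6K_1^2+6x^4K_0^2\big)=\frac{2871\,\pi^2}{65536}\ ,\qquad
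\int_0^\infty\dd k\,\frac{4k^2}{\Delta^7}=\frac{32\,\gamma^3}{15\,m_D^4}
\end{equation}
we obtain $F_1-F_{\rm coll}\le1.21\,(a\gamma)^3F_0$, that is,
\begin{equation}
\label{bound}
1-0.41\,(a\gamma)^2\ \le\ \Phi\ \le\ 1\ .
\end{equation}
The $O(g)$ corrections to $C$ and $m_\infty^2$ change $F_{\rm coll}$ by $O(a^2\gamma F_0)$.

\section{Drag of heavy quarks at next-to-leading order}
\label{sec:drag}

We subtract the collinear rate from the full rate over the whole phase space. The remainder is split at $P_\perp=\mu$, with $m_D\ll\mu\ll\min(T,\gamma m_D)$:
\begin{equation}
\label{split}
F=F_{\rm coll}+F_{\rm soft}+F_{\rm wide}\ .
\end{equation}
This is the subtraction made in (iii), so nothing is counted twice.

For $P_\perp>\mu$ we can drop $m_\infty$ and expand Eq.~\eqref{amp} for $|\bq|\ll|\bk|$. The expansion is allowed for the part that depends on $m_D$, because the subtracted kernel falls like $m_D^2\nu^2/q^6$. It gives $M_j=-(q_iA^--\nu A_i)\,\partial f_j/\partial k_i$. The plasma thus enters through the correlator introduced for massless partons in \cite{Ghiglieri:2015},
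\begin{equation}
\label{qhat}
\hat q(\nu)=g^2N_cT\int\frac{\dd^2\bq}{(2\pi)^2}\left[\frac{m_D^2\,\bq^2}{Q^2(Q^2+m_D^2)}+\frac{2\nu^2}{Q^2}\right] ,
\qquad \rho(\nu)\equiv\frac{\hat q(\nu)-\hat q(0)}{\pi\nu^2}\ .
\end{equation}
Here $\hat q(0)$ is the collinear subtraction. We solve Eq.~\eqref{nu} by
\begin{equation}
\label{xi}
k=2\gamma^2\nu\,\xi\ ,\qquad\qquad \bk^2=4\gamma^2\nu^2\,\xi(1-\xi)\ ,\qquad\qquad 0<\xi<1\ .
\end{equation}
In the rest frame of the quark $\xi=\sin^2(\vartheta/2)$, where $\vartheta$ is the scattering angle of the gluon. In these variables
\begin{equation}
\frac12\sum_{i,j}\left(\frac{\partial f_j}{\partial k_i}\right)^2=\frac{w(\xi)}{(\bk^2+\Delta^2)^2}\ ,\qquad
w(\xi)=1-2\xi(1-\xi)\ ,\qquad
\frac{\dd k\,\dd^2\bk}{(\bk^2+\Delta^2)^2}=\frac{\pi}{2}\,\frac{\dd\nu}{\nu^2}\,\frac{\dd\xi}{\xi}\ .
\end{equation}
The cut becomes $\xi>\xi_0=\mu^2/(4\gamma^2\nu^2)$. We omit powers of $m_D/\mu$ and $\mu/(\gamma m_D)$, which cancel in the sum \eqref{split}. Eq.~\eqref{rate} then yields
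\begin{equation}
\label{wide}
F_{\rm wide}=\frac{\alpha_sC_F}{2}\int_0^\infty\dd\nu\,\rho(\nu)\int_{\xi_0}^1\frac{\dd\xi}{\xi}\,w(\xi)
=\frac{\alpha_sC_F}{2}\int_0^\infty\dd\nu\,\rho(\nu)\left[\ln\frac{4\gamma^2\nu^2}{\mu^2}-1\right] .
\end{equation}

The second term of $\hat q(\nu)$ is unscreened and belongs to the leading order. Its contribution to $\rho$ is the $p\ll T$ limit of the gluon term in
\begin{equation}
\rho_0(\nu)=2g^2\int\frac{\dd^3p}{(2\pi)^3\,p}\,\big[N_c\,n_B(p)+N_f\,n_F(p)\big]\,\delta(\nu-p^-)\ ,\qquad
\int_0^\infty\dd\nu\,\rho_0=m_\infty^2\ .
\end{equation}
With $\rho_0$, Eq.~\eqref{wide} describes elastic scattering on free partons. In the quark frame these have energy $\gamma\nu$ and the cross section $\dd\sigma\propto w\,\dd\xi/(\gamma\nu\xi)^2$, and the mean loss per collision is $2\gamma^2\nu\xi$. Final state statistical factors drop out of the first moment by antisymmetry. For light quarks $w=1-\xi$, which has the same $\xi$ integral. Adding the first term of Eq.~\eqref{soft} gives $F_{\rm LO}=F_0L$ with
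\begin{equation}
\label{L}
L=\ln\frac{\gamma T}{m_D}+\frac52\ln2-\frac12-\gamma_E+\frac{\zeta'(2)}{\zeta(2)}+\frac{N_f\ln2}{2N_c+N_f}\ .
\end{equation}

The first term of $\hat q(\nu)$ gives the NLO part of $\rho$. The $\bq$ integral is elementary, and with $s=\nu/m_D$
\begin{equation}
\delta\rho(\nu)=-\frac{a\,m_D}{\pi}\left[\frac{\ln(1+s^2)}{s^2}+\ln\left(1+\frac{1}{s^2}\right)\right] .
\end{equation}
Each term in the bracket integrates to $\pi$. The substitution $s\to1/s$ exchanges the two terms, including the measure, and reverses the sign of $\ln s$. Therefore
\begin{equation}
\label{moments}
\int_0^\infty\dd\nu\,\delta\rho=-2a\,m_D^2\ ,\qquad\qquad
\int_0^\infty\dd\nu\,\delta\rho\,\ln\frac{\nu}{m_D}=0\ .
\end{equation}
The NLO terms of Eqs.~\eqref{soft} and \eqref{wide} now add up to
\begin{equation}
\label{sum}
-2aF_0\left[\ln\frac{\mu^2}{m_\infty^2}-1\right]-2aF_0\left[\ln\frac{4\gamma^2m_D^2}{\mu^2}-1\right]
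=-2aF_0\big[\ln(8\gamma^2)-2\big] .
\end{equation}

It remains to justify Eq.~\eqref{soft} for $v<1$. That equation rests on causality \cite{Ghiglieri:2015}. At $v=1$ the wake cannot act back on the quark, the response is analytic in $k$, and the integral over soft $k$ is fixed by the behavior at $|k|\gg m_D$. By Sec.~\ref{sec:emission} the subtracted integrand falls like $1/k^2$ at large real $k$. The dead cone acts at $k\gtrsim\gamma m_D$ and so changes its integral only by $O(aF_0/\gamma)$.

For $v<1$ the causality argument misses excitations that overtake the quark. Apart from gluons with $k\gtrsim\gamma m_\infty$, which are already included, these are hard plasma particles at angles $\theta<1/\gamma$. Such a particle gains the distance $\ell=(\gamma^{-2}-\theta^2)\,t/2$ on the quark in the time $t$. For $\ell\sim b\sim1/m_D$ its propagator, integrated over directions, is
\begin{equation}
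\label{overtake}
\int\dd^2\theta\int_0^\infty\dd t\;\delta^2(\bb-\boldsymbol\theta t)\;
\delta\!\left(\ell-\frac{t}{2\gamma^2}+\frac{\theta^2t}{2}\right)W\ \simeq\ \frac{W}{2\gamma^2\ell^2}\ ,
\end{equation}
compared to $2W/b^2$ for $\ell<0$. Here $W$ is the average color rotation of the particle relative to the quark. Since $|W|\le1$, overtaking particles contribute $O(F_0/\gamma^2)$, however often they rescatter.

Adding Eqs.~\eqref{Phi} and \eqref{sum} to $F_0L$, we arrive at
\begin{equation}
\label{main}
\boxed{\;F=\frac{\alpha_sC_F\,m_D^2}{2}\,\Big\{L+a\,\big[R\,\gamma\,\Phi(a\gamma)-4\ln\gamma+4-6\ln2\big]
+O\big(\gamma^{-2},\,a^2\gamma\big)\Big\}\;}
\end{equation}
with $R$, $\Phi$ and $L$ given by Eqs.~\eqref{R}, \eqref{Phi} and \eqref{L}. The errors of order $a/\gamma$ are covered, because $2a/\gamma\le\gamma^{-2}+a^2$.

For $a^{-1/2}\ll\gamma\ll a^{-1}$ the remainder is small compared to $a$, and Eq.~\eqref{main} is the complete NLO drag. If also $\gamma\ll a^{-2/3}$, Eq.~\eqref{bound} allows us to set $\Phi=1$, and the result is in closed form. The lower limit on $\gamma$ is needed. The flight time in Eq.~\eqref{overtake} is $2\gamma^2\ell$, so for $a\gamma^2\ll1$ one has $1-W\sim a\gamma^2$. The overtaking particles can then give a further term of order $a$, which we have not computed. The leading correction $R\,a\gamma$ holds for all $1\ll\gamma\ll a^{-1}$.

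Two checks are available. First, Eq.~\eqref{moments} reproduces the independently known mass shift \eqref{dm}, and this is why $\mu$ cancels in Eq.~\eqref{sum}. Second, Braaten and Thoma \cite{Braaten:1991} write the LO logarithm for $N_c=3$ as $\ln[2^{N_f/(6+N_f)}B(v)\,\gamma T/m_g]$, with $m_g=m_D/\sqrt3$, and find numerically $B(1)=0.629$. Eq.~\eqref{L} gives $B(1)=e^{0.0857}/\sqrt3=0.629$. This tests the normalization of Eq.~\eqref{rate} and the bracket in Eq.~\eqref{wide}, which also enter the NLO term.

\section{Momentum diffusion and $K$ factor of heavy quarks}
\label{sec:K}

In $\kappa_T$ a fast gluon is weighted with $(1+2n_B)P_\perp^2/2$ instead of $k$. Gluons with $k\gtrsim\gamma m_D$ then contribute only $O(a/\gamma,\,a^2)\,TF_0$. The dead cone is therefore irrelevant at order $a$, and the light-like result \eqref{dkT} also holds for the heavy quark in the range of Eq.~\eqref{main}. For $\kappa_L$ we note that collinear gluons have $k\ll T$ if $a\gamma\ll1$. Detailed balance then gives the leading correction
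\begin{equation}
\delta\kappa_L\simeq2R\,a\gamma\;TF_0\ .
\end{equation}
The size of the LO coefficients follows from Eq.~\eqref{wide} with the additional weights $k=2\gamma^2\nu\xi$ and $\bk^2/2k=\nu(1-\xi)$. This gives $\kappa_L^{\rm LO}\sim\gamma^2\,TF_0$ and $\kappa_T^{\rm LO}\sim L\,TF_0$.

For each coefficient let $K$ be the ratio of its NLO and LO values. At large $\gamma$ with $a\gamma\ll1$ we find
\begin{equation}
\label{K}
K_F-1\simeq\frac{2.966\,a\gamma}{L}\ ,\qquad\qquad
K_T-1\sim\frac{a}{L}\ ,\qquad\qquad
K_L-1\sim\frac{a}{\gamma}\ .
\end{equation}
Multiplying the elastic cross section by a factor makes the three ratios equal, even if the factor depends on the momentum of the quark. At weak coupling the question raised in \cite{Uphoff:2010} thus has a negative answer. A factor adjusted to the drag overestimates the correction to $\kappa_T$ by a factor of order $\gamma$ and the correction to $\kappa_L$ by a factor of order $\gamma^2/L$. Retuning the screening mass by a constant does not help, since it shifts $L$ by an amount independent of $\gamma$.

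\section{Conclusions}

We derived the drag on a relativistic heavy quark in the QGP at next-to-leading order, Eq.~\eqref{main}. The correction consists of a radiative term linear in $\gamma$ and of a logarithm and a constant from soft and semi-collinear gluons. All three coefficients are given in closed form, and the effect of multiple scattering is bounded from both sides. Drag, transverse diffusion and longitudinal diffusion receive corrections that no common $K$ factor reproduces.

The result applies at weak coupling, for $\gamma T\ll M$ and in a medium longer than the formation time. For $\alpha_s=0.3$ and $N_f=3$ one has $a\approx0.38$. The correction then exceeds the LO drag, as it does at rest \cite{CaronHuot:2007}, and we make no prediction for $v_2$ or $R_{AA}$. Eq.~\eqref{main} is a parameter-free limit against which transport models with elastic and radiative processes can be tested. The NLO drag at intermediate velocities remains open.

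\end{document}
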